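\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\J{\mathcal{J}}
\newcommand\ft{\mathfrak{t}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Generalized complex Hamiltonian torus actions]{Generalized complex Hamiltonian torus actions: The constraints via Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a torus $T$ act effectively and in a Hamiltonian way on a compact connected generalized complex $2n$-manifold whose twisting form is not exact. Baird and Lin showed that $\rank(T)\le n-2$, and that the twist persists under reduction by circle actions and quasi-free actions. We give one short proof of both results, by integrating the twisting form over solid tori swept out by circle subgroups. The proof also removes the quasi-free hypothesis.
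\end{abstract}

\maketitle

\section{Introduction}

A generalized complex structure on a manifold $M$, in the sense of Hitchin \cite{Hi03} and Gualtieri \cite{Gu11}, is integrable with respect to a closed $3$-form $H$. One calls $M$ \emph{topologically twisted} if $H$ is not exact.

Hamiltonian actions on such manifolds were defined by Lin and Tolman \cite{LT06}. Baird and Lin discovered that a topological twist limits their size.

\begin{theorem}[{\cite[Theorem 1.1]{BL10a}}]\label{rank}
Suppose that a torus $T$ has an effective Hamiltonian action on a compact, connected, topologically twisted generalized complex manifold $M$ of dimension $2n$. Then $\rank(T)\le n-2$.
\end{theorem}

The bound is attained by the examples of \cite[\S 6]{BL10a}. Without the twist, symplectic toric manifolds reach rank $n$.

A Hamiltonian action comes with a moment map $\mu:M\to\ft^*$ and a $\ft^*$-valued $1$-form $\alpha$ for which $H+\alpha$ is equivariantly closed. If $T$ acts freely on $\mu^{-1}(\theta)$, then $\mu^{-1}(\theta)/T$ is again a generalized complex manifold, and its twisting class is the restriction of $[H+\alpha]$ to $H^3_T(\mu^{-1}(\theta))\cong H^3(\mu^{-1}(\theta)/T)$; see \cite{LT06}. The second constraint concerns this class.

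\begin{theorem}\label{quotient}
Suppose that a torus $T$ has a Hamiltonian action on a compact, connected, topologically twisted generalized complex manifold $M$. For every regular value $\theta\in\mu(M)$, the restriction of $[H+\alpha]$ to $H^3_T(\mu^{-1}(\theta))$ is nonzero.
\end{theorem}

Baird and Lin proved this for circles and for quasi-free actions \cite[Theorem 1.3, Corollary 1.4]{BL10a}, and expected it to hold in general.

Their proofs and ours both start from the following fact. It is due to Nitta \cite{Ni09}; for the statement about $\alpha$ see also \cite[Corollary 5.9]{BL10b}.

\begin{proposition}\label{nitta}
Let $T$ have a Hamiltonian action on a compact generalized complex manifold $M$, and let $\xi\in\ft$. Then $\mu^\xi$ is a Morse--Bott function, its critical set is the zero set of $\xi_M$, and $\alpha^\xi$ vanishes on this set.
\end{proposition}

From here, the proof of Theorem \ref{rank} in \cite{BL10a} passes to equivariant cohomology. It invokes equivariant formality, the injectivity of $H_T^*(M)\to H_T^*(M^T)$, and the fact that fixed components are generalized complex submanifolds. An earlier route to the key estimate on $\dim M^T$ used twisted equivariant cohomology \cite[Theorem 6.1]{BL10b}. For the quotient, \cite{BL10a} also needs the Tolman--Weitsman description of the kernel of the Kirwan map \cite{TW03}, the splitting principle, and reduction in stages. We know of no later proof.

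Our argument uses none of these tools. Take an annulus $A$ whose boundary is fixed by the circle $\exp(t\xi)$, $t\in\R/\Z$, and sweep it around by the circle action. The result is a $3$-cycle, and the integral of $H$ over it is
\[
\int_A\iota_{\xi_M}H=\int_A d\alpha^\xi=\int_{\partial A}\alpha^\xi=0 .
\]
The handle decomposition given by a generic component of $\mu$ shows that such cycles span $H_3(M)$ modulo cycles in the minimum set. So if $H$ is not exact, the minimum set has dimension at least three, which gives Theorem \ref{rank}. The same argument with a level set of $\mu$ in place of the minimum set gives Theorem \ref{quotient}.

We also prove Proposition \ref{nitta}, so that the only inputs beyond basic topology are Hopf's maximum principle and the handle decomposition of a Morse--Bott function. The idea of applying a maximum principle on the fixed set is Nitta's, and we follow the outline of \cite{Ni09} and its variant in \cite{BL10b}. Nitta first constructs a compatible generalized almost K\"ahler structure and the associated almost complex structures. We instead obtain the elliptic equation directly from $\J^2=-1$.

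The topological steps have symplectic antecedents. Our swept cycles are loops of invariant spheres, modelled on the gradient spheres of a Hamiltonian circle action (see \cite{Au91}). The use of even indices to control components goes back to Atiyah \cite{At82}, and their use to control loops is the easy half of a theorem of Li \cite{Li03}. Reaching a level set of $\mu$ one coordinate at a time is the method of \cite{At82}, \cite{Go02} and \cite[Appendix G]{GGK02}.

\section{Review of generalized complex Hamiltonian actions}

Throughout, $M$ is compact, connected and without boundary, and homology has real coefficients. An $H$-twisted generalized complex structure is an endomorphism $\J$ of $TM\oplus T^*M$ with $\J^2=-1$, subject to orthogonality and integrability conditions that we shall not use. For a covector $\beta$ we write
\[
\J\beta=P\beta+L\beta,\qquad P\beta\in TM,\quad L\beta\in T^*M .
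\]

\begin{definition}[\cite{LT06}]
An action of a torus $T$ preserving $\J$ and $H$ is \textbf{Hamiltonian} if there are an invariant smooth map $\mu:M\to\ft^*$ and a form $\alpha\in\Omega^1(M)\otimes\ft^*$ such that, for all $\xi\in\ft$,
\begin{gather}
-\J d\mu^\xi=\xi_M+\alpha^\xi, \label{moment}\\
d\alpha^\xi=\iota_{\xi_M}H,\qquad \iota_{\xi_M}\alpha^\xi=0. \label{closed}
\end{gather}
Here $\xi_M$ is the vector field generated by $\xi$, and a superscript $\xi$ denotes pairing with $\xi$.
\end{definition}

Condition \eqref{closed} says that $H+\alpha$ is closed for the Cartan differential $d_T=d-\iota_{\xi_M}$. We fix a Hamiltonian action for the rest of the paper.

Recall two elementary facts about a torus $K$. Its fixed set $M^K$ is a disjoint union of closed submanifolds, with $T_p(M^K)=(T_pM)^K$. A real representation of $K$ with no nonzero fixed vector is a sum of planes, each rotated by a nontrivial character. We write $K_\xi$ for the closure of $\exp(\R\xi)$ in $T$, so that $M^{K_\xi}$ is the zero set of $\xi_M$.

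\section{Morse theory of the moment map}

We shall quote two classical theorems.

\begin{theorem}[Hopf; {\cite[Theorem 3.5]{GT83}}]\label{hopf}
Let $f$ be a smooth function on a connected open subset of $\R^m$ satisfying $\sum a_{ij}\partial_i\partial_jf+\sum b_i\partial_if=0$, where the coefficients are smooth and $(a_{ij})$ is symmetric and positive definite. If $f$ attains its maximum, then it is constant.
\end{theorem}

A function is \emph{Morse--Bott} if each component of its critical set is a submanifold whose tangent spaces are the kernels of the Hessian. The \emph{negative bundle} of a component is the sum of the negative eigenspaces of the Hessian, taken with respect to an invariant metric.

\begin{theorem}[\cite{Bo54}, {\cite[\S4]{Wa69}}]\label{bott}
Let $f$ be an invariant Morse--Bott function on a closed $T$-manifold, and let $a<b$ be regular values with at most one critical value between them. The closed negative disc bundles of the critical components in $f^{-1}[a,b]$ embed in $f^{-1}[a,b]$, disjointly and equivariantly, meeting $f^{-1}(a)$ exactly along their boundaries, so that $f^{-1}[a,b]$ deformation retracts onto their union with $f^{-1}(a)$.
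\end{theorem}

\begin{proof}[Proof of Proposition \ref{nitta}]
Put $f=\mu^\xi$ and $K=K_\xi$. By \eqref{moment},
\begin{equation}\label{blocks}
\xi_M=-P\,df,\qquad \alpha^\xi=-L\,df .
\end{equation}
So $\xi_M$ and $\alpha^\xi$ vanish wherever $df$ does.

Conversely, let $F$ be a component of $M^K$. Along $F$ we have $\J df=-\alpha^\xi$, and hence $\J\alpha^\xi=df$. Restriction identifies the $K$-invariant covectors along $F$ with $T^*F$. These covectors include $df$ and are preserved by $L$, so we may work on $F$. There $\alpha^\xi$ is closed by \eqref{closed}, so locally $\alpha^\xi=dg$, and
\[
dg=-L\,df,\qquad df=L\,dg .
\]
Differentiate these equations in a chart of $F$. Write $f''$ and $g''$ for the matrices of second derivatives, and $\equiv$ for equality modulo linear combinations of the $\partial_if$ with smooth coefficients. The $\partial_ig$ are such combinations, so $g''\equiv-Lf''$ and $f''\equiv Lg''$. Transposing the first relation and substituting it into the second gives $f''+Lf''L^{t}\equiv0$. Taking the trace,
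\[
\tr\big((I+L^{t}L)f''\big)\equiv0 .
\]
Since $I+L^tL$ is positive definite, Theorem \ref{hopf} shows that the set where $f|_F$ is maximal is open in $F$. As $F$ is compact and connected, $f|_F$ is constant. Thus the invariant covector $df$ vanishes at every point of $F$.

Finally, let $p\in F$. Since $df_p=0$, the linearization of $\xi_M$ at $p$ is $-P_p\circ\Hess_pf$, by \eqref{blocks}. The kernel of this linearization is $(T_pM)^K=T_pF$. Hence $\ker\Hess_pf\subset T_pF$, and the reverse inclusion holds because $F$ is critical.
\end{proof}

\section{The bound on the rank of the torus}

We first name the kind of decomposition that Theorem \ref{bott} provides.

\begin{definition}
A \textbf{handle} on a compact set $N\subset M$ is a closed disc bundle $D\to C$ over a closed connected manifold, embedded in $M$ with $D\cap N=\partial D$, such that some subtorus of $T$ fixes $C$ pointwise and acts linearly on the fibres with no nonzero fixed vector. We say that $Y\subset M$ is \textbf{built from} $Z$ if there is a chain of compact $T$-invariant sets
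\[
Z=N_0\subset N_1\subset\dots\subset N_m=Y
\]
in which each $N_i$ either deformation retracts onto $N_{i-1}$ or is the union of $N_{i-1}$ with a handle on it.
\end{definition}

Let $Z\subset M$ be a nonempty closed invariant submanifold, and let $\xi\in\ft$ satisfy $\exp\xi=1$. Let $u$ be a map from the annulus $A=S^1\times[0,1]$ to $M$ such that the loop $u_0=u(\cdot,0)$ lies in the zero set of $\xi_M$ and the loop $u_1=u(\cdot,1)$ lies in $Z$. The \textbf{sweep} of $u$ is the map of a solid torus
\[
\hat u:(S^1\times D^2,\;S^1\times\partial D^2)\to(M,Z),\qquad
\hat u(s,re^{2\pi it})=\exp(t\xi)\cdot u(s,r).
\]

\begin{lemma}\label{span}
If $M$ is built from $Z$, then $H_3(M,Z)$ is spanned by sweeps.
\end{lemma}

\begin{proof}
Every handle has even rank $\lambda$, and attaching it amounts to attaching cells of dimension at least $\lambda$. A handle of rank $0$ adds a path component, and no other step changes the number of path components. Since $Z$ is nonempty and $M$ is connected, all handles have rank at least $2$. It follows that every loop in $N_i$ is homotopic within $N_i$ to a loop in $Z$.

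We show by induction that $H_3(N_i,Z)$ is spanned by sweeps of annuli in $N_i$. Only a step $N\subset N\cup D$ needs attention. By the exact sequence
\[
H_3(N,Z)\to H_3(N\cup D,Z)\to H_3(N\cup D,N)\cong H_3(D,\partial D),
\]
it suffices to show that the images of sweeps span $H_3(D,\partial D)$. This group vanishes if $\lambda\ge4$, so let $\lambda=2$. Choose $\xi$ with $\exp\xi=1$ such that $\exp(t\xi)$ fixes $C$ and rotates the fibres nontrivially. This orients the fibres, and the angle of rotation is $2\pi wt$ for an integer $w>0$.

Each loop $\gamma$ in $C$ is covered by a map of oriented disc bundles $\phi_\gamma:S^1\times D^2\to D$. By the Thom isomorphism $H_3(D,\partial D)\cong H_1(C)$, the classes $[\phi_\gamma]$ span $H_3(D,\partial D)$. The annulus $\phi_\gamma(s,r)$, $0\le r\le1$, runs from $\gamma$ to a loop in $N$. Continue it by a homotopy within $N$ to a loop in $Z$, and call the whole annulus $u$. The first part of $u$ sweeps out $\phi_\gamma(s,re^{2\pi iwt})$. The second part stays in $N$ when swept, because $N$ is invariant. So the image of $[\hat u]$ is $w[\phi_\gamma]$.
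\end{proof}

\begin{lemma}\label{stokes}
Suppose that $M$ is built from $Z$, and that $Z$ carries an invariant $2$-form $B$ such that $H|_Z=dB$ and $\alpha^\xi|_Z+\iota_{\xi_M}B$ is exact for every $\xi\in\ft$. Then $H$ is exact on $M$.
\end{lemma}

\begin{proof}
The formula $\Lambda(c)=\int_cH-\int_{\partial c}B$ on smooth relative cycles defines a linear function on $H_3(M,Z)$. Consider a sweep $\hat u$. After a homotopy preserving the conditions on $u_0$ and $u_1$, we may assume that $u$ is smooth and independent of $r$ near $r=0$, so that $\hat u$ is smooth. Orient $A$ by $dr\wedge ds$ and the solid torus by $dt\wedge dr\wedge ds$. Since $H$ and $B$ are invariant, integrating over $t$ and then using \eqref{closed} and Stokes' theorem gives
\[
\Lambda(\hat u)=\int_Au^*\iota_{\xi_M}H+\int_{u_1}\iota_{\xi_M}B
=\int_{u_1}\big(\alpha^\xi+\iota_{\xi_M}B\big)-\int_{u_0}\alpha^\xi .
\]
On the right, the first term vanishes by hypothesis and the second by Proposition \ref{nitta}. Hence $\Lambda=0$ by Lemma \ref{span}. In particular, $H$ integrates to zero over every $3$-cycle in $M$, so it is exact.
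\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
Choose $\zeta\in\ft$ with $K_\zeta=T$. By Proposition \ref{nitta}, $\mu^\zeta$ is Morse--Bott with critical set $M^T$. Its negative disc bundles are therefore handles, and by Theorem \ref{bott}, $M$ is built from the set $Z\subset M^T$ where $\mu^\zeta$ is minimal. Every $\alpha^\xi$ vanishes on $Z$. If all components of $Z$ had dimension at most $2$, then Lemma \ref{stokes} with $B=0$ would show that $H$ is exact. So $M^T$ has a component $F$ of dimension at least $3$.

The normal space to $F$ at a point $p$ is a sum of $k$ planes rotated by $T$, where $2k\le 2n-3$. The resulting homomorphism $T\to U(1)^k$ is injective. Indeed, an element of its kernel is an isometry of an invariant metric that fixes $p$ and acts trivially on $T_pM$, so it acts trivially on the connected manifold $M$. Hence $\rank(T)\le k\le n-2$.
\end{proof}

\section{The twist of the quotient}

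Theorem \ref{quotient} will follow from Lemma \ref{stokes} once we know that $M$ can be built from a level set.

\begin{lemma}\label{level}
If $\theta\in\mu(M)$ is a regular value, then $M$ is built from $\mu^{-1}(\theta)$.
\end{lemma}

\begin{proof}
Subtracting a constant from $\mu$, assume $\theta=0$. If $T$ is a circle, apply Theorem \ref{bott} to $\mu$ on $\{\mu\ge0\}$ and then to $-\mu$ on $\{\mu\le0\}$.

In general, let $V\subsetneq\ft^*$ be a linear subspace to which $\mu$ is transverse. We find a subspace $V'\supset V$ of dimension one greater, such that $\mu$ is transverse to $V'$ and $\mu^{-1}(V')$ is built from $\mu^{-1}(V)$. Iterating from $V=0$ then proves the lemma.

By Sard's theorem, the map $M\setminus\mu^{-1}(V)\to\mathbb{P}(\ft^*/V)$ induced by $\mu$ has a regular value $V'/V$. Then $\mu$ is transverse to $V'$, so $Y=\mu^{-1}(V')$ is a closed invariant submanifold. Choose $\eta\in\ft$ that annihilates $V$ but not $V'$, and put $f=\mu^\eta|_Y$. Then $f^{-1}(0)=\mu^{-1}(V)$, and $0$ is a regular value of $f$ by transversality to $V$.

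Let $p$ be a critical point of $f$. By the Lagrange multiplier rule, $d\mu^\xi_p=0$ for some $\xi\in\ft$ that agrees with $\eta$ on $V'$. Thus $f=\mu^\xi|_Y$, and $p$ is fixed by $K=K_\xi$. Let $C$ be the component of $Y^K$ through $p$. For $q\in C$, write $T_qM=(T_qM)^K\oplus W$ with $W$ invariant under $K$. The invariant linear map $d\mu_q$ vanishes on $W$, so $T_qY=T_qC\oplus W$. By Proposition \ref{nitta}, $q$ is a critical point of $\mu^\xi$ on $M$, with Hessian nondegenerate on $W$. The Hessian of $f$ at $q$ is the restriction of this Hessian. Hence $C$ is a nondegenerate critical manifold of $f$, and $K$ fixes no nonzero normal vector to it.

So $f$ is Morse--Bott, and the negative disc bundles of $f$ and of $-f$ are handles. As in the case of a circle, Theorem \ref{bott} shows that $Y$ is built from $f^{-1}(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quotient}]
Let $Z=\mu^{-1}(\theta)$. If the restricted class vanished, we could write $(H+\alpha)|_Z=d_T(B+h)$, with $B$ an invariant $2$-form on $Z$ and $h:Z\to\ft^*$ an invariant function. This means that $H|_Z=dB$ and $\alpha^\xi|_Z+\iota_{\xi_M}B=dh^\xi$ for all $\xi$. By Lemmas \ref{level} and \ref{stokes}, $H$ would be exact.
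\end{proof}

\begin{remark}
The converse \cite[Proposition 1.2]{BL10a} also follows. Suppose that $H=dB$, and average so that $B$ is invariant. The invariant form $\alpha^\xi+\iota_{\xi_M}B$ is closed, and it vanishes on the minimum set $Z$ used in the proof of Theorem \ref{rank}. Every loop in $M$ is homotopic to a loop in $Z$, so this form equals $dh^\xi$ for a function $h^\xi$. Normalized to vanish at a chosen point of $Z$, the function $h^\xi$ is invariant and linear in $\xi$. Thus $H+\alpha=d_T(B+h)$, and the twisting class of every quotient is zero.
\end{remark}

\begin{thebibliography}{GGK02}

\bibitem[At82]{At82} M. F. Atiyah, \emph{Convexity and commuting Hamiltonians}, Bull. London Math. Soc. \textbf{14} (1982), 1--15.

\bibitem[Au91]{Au91} M. Audin, \emph{The topology of torus actions on symplectic manifolds}, Progr. Math. 93, Birkh\"auser, 1991.

\bibitem[BL10a]{BL10a} T. Baird and Y. Lin, \emph{Generalized complex Hamiltonian torus actions: examples and constraints}, J. London Math. Soc. \textbf{81} (2010), 573--588. Numbering as in arXiv:0904.1178.

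\bibitem[BL10b]{BL10b} T. Baird and Y. Lin, \emph{Topology of generalized complex quotients}, J. Geom. Phys. \textbf{60} (2010), 1539--1557. Numbering as in arXiv:0802.1341.

\bibitem[Bo54]{Bo54} R. Bott, \emph{Nondegenerate critical manifolds}, Ann. of Math. \textbf{60} (1954), 248--261.

\bibitem[GT83]{GT83} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[Go02]{Go02} R. F. Goldin, \emph{An effective algorithm for the cohomology ring of symplectic reductions}, Geom. Funct. Anal. \textbf{12} (2002), 567--583.

\bibitem[Gu11]{Gu11} M. Gualtieri, \emph{Generalized complex geometry}, Ann. of Math. \textbf{174} (2011), 75--123.

\bibitem[GGK02]{GGK02} V. Guillemin, V. Ginzburg and Y. Karshon, \emph{Moment maps, cobordisms, and Hamiltonian group actions}, Math. Surveys Monogr. 98, Amer. Math. Soc., 2002.

\bibitem[Hi03]{Hi03} N. Hitchin, \emph{Generalized Calabi--Yau manifolds}, Q. J. Math. \textbf{54} (2003), 281--308.

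\bibitem[Li03]{Li03} H. Li, \emph{$\pi_1$ of Hamiltonian $S^1$ manifolds}, Proc. Amer. Math. Soc. \textbf{131} (2003), 3579--3582.

\bibitem[LT06]{LT06} Y. Lin and S. Tolman, \emph{Symmetries in generalized K\"ahler geometry}, Comm. Math. Phys. \textbf{268} (2006), 199--222.

\bibitem[Ni09]{Ni09} Y. Nitta, \emph{Convexity properties of generalized moment maps}, J. Math. Soc. Japan \textbf{61} (2009), 1171--1204; arXiv:0901.0361.

\bibitem[TW03]{TW03} S. Tolman and J. Weitsman, \emph{The cohomology rings of symplectic quotients}, Comm. Anal. Geom. \textbf{11} (2003), 751--773.

\bibitem[Wa69]{Wa69} A. G. Wasserman, \emph{Equivariant differential topology}, Topology \textbf{8} (1969), 127--150.

\end{thebibliography}

\end{document}
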